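\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\mingens}{Mingens}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\n}{\mathfrak{n}}

\begin{document}

\title{A short proof that lcm-strongly Golod ideals are Golod}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Briggs, Chau and De Stefani that lcm-strongly Golod monomial ideals are Golod. It uses no free resolution over the polynomial ring, and the only result it quotes is Golod's criterion. Next, we deduce their classification of Golod cover ideals from this theorem by ordering the variables. Finally, we shorten part of their comparison between Golodness and linear resolutions.
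\end{abstract}

\maketitle

\section{Introduction}

Let $Q=\Bbbk[x_1,\ldots,x_n]$ be a standard graded polynomial ring over a field, with homogeneous maximal ideal $\n$. Let $I\subseteq\n^2$ be a homogeneous ideal, and write $K^R$ for the Koszul complex of $R=Q/I$ on the variables. The Betti numbers of the residue field obey Serre's termwise bound
\[
\sum_{i\geq 0}\dim_\Bbbk\Tor^R_i(\Bbbk,\Bbbk)\,t^i\ \leq\ \frac{(1+t)^n}{1-\sum_{j\geq 1}\dim_\Bbbk H_j(K^R)\,t^{j+1}},
\]
and $R$, or $I$, is called \emph{Golod} when the two sides agree. If $I$ contains linear forms, one eliminates them first. Golod \cite{Golod} proved that equality is governed by the Massey operations on $K^R$; see \cite[Section 5.2]{Avramov} for an account. In particular, a Golod ring has $H_{\geq1}(K^R)^2=0$. Katth\"an \cite{Kat} showed that the converse fails even for monomial ideals.

In characteristic zero, Herzog and Huneke \cite{HH} proved that $I$ is Golod if it contains all products of two partial derivatives of its elements. Herzog and Maleki \cite{HM} obtained a version in every characteristic, with derivatives replaced by certain operators $d^i$. For monomial ideals one can ask for less. Let $\mingens(I)$ be the set of minimal monomial generators of $I$, and $\lcm(I)$ their least common multiple. In characteristic zero, $I$ is \emph{lcm-strongly Golod} if, for monomials $f,g\in I$ and indices $i\neq j$, the product $\partial_{x_i}(f)\partial_{x_j}(g)$ lies in $I$ whenever it divides $\lcm(I)$. Using $d^i$ in place of $\partial_{x_i}$ defines \emph{lcm-strongly $d$-Golod} ideals over any field. These notions extend the squarefree strongly Golod ideals of \cite{HH}. De Stefani \cite{DS} introduced the lcm condition and showed that it forces $H_{\geq1}(K^R)^2=0$. Briggs, Chau and De Stefani \cite[Section 4]{BCD} then proved that it implies Golodness.

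Our main purpose is to give a simpler proof of this last theorem. For a monomial $u\neq1$, let $\min(u)$ be the least $i$ with $x_i\mid u$, and put $u'=u/x_{\min(u)}$. In this notation $d^i(u)=u'$ for $i=\min(u)$, and $d^i(u)=0$ otherwise.

\begin{theoremx}[Briggs--Chau--De Stefani]\label{thm:lcm}
Let $\Bbbk$ be any field, and $I\subsetneq Q$ a monomial ideal such that
\begin{equation}\tag{$*$}\label{star}
u'v'\in I\quad\text{for all } u,v\in\mingens(I)\text{ with }\min(u)\neq\min(v)\text{ and } uv\mid\lcm(I).
\end{equation}
Then $Q/I$ is Golod. In particular, lcm-strongly Golod, lcm-strongly $d$-Golod, and squarefree strongly Golod ideals are Golod.
\end{theoremx}

Besides Golod's criterion, the proof in \cite{BCD} has three ingredients. The first is the formula for Koszul cycles of Herzog \cite{Herzog} or of Herzog and Maleki \cite[Theorem 1.3]{HM}, which is obtained by following a class through all the matrices of a minimal free resolution. The second is the Taylor resolution, which bounds the multidegrees of the Koszul homology. The third is the transfer of Massey operations from a quasi-isomorphic quotient of $K^R$. We need none of them. The key observation is that subtracting a single boundary makes a multigraded cycle divisible by $e_i$, for any $i$ in the support of its multidegree (Lemma~\ref{lem:factor}). One choice of $i$ produces the required cycles, and another gives the bound on multidegrees. The Massey operation is then built in $K^R$ itself.

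The idea of discarding multidegrees that do not divide $\lcm(I)$ comes from \cite{HH,DS,BCD}, and both parts of Corollary~\ref{cor:two} were known, by the methods just described. The subtraction in Lemma~\ref{lem:factor} is the usual contraction of a cone to its apex. Koszul cycles of a related shape appear in \cite{AH} for stable ideals, and in \cite{Popescu,DDS} in low homological degree. Completing a Massey operation where there is no homology is also a familiar device; a recent instance is in \cite[Section 2]{LV}.

Cover ideals are treated in \cite[Section 3]{BCD} by a separate argument, which computes products in the Taylor algebra and distinguishes non-bipartite, connected and disconnected graphs. We show that their classification follows from Theorem~\ref{thm:lcm}, once the first three variables are well chosen.

\begin{theoremx}[Briggs--Chau--De Stefani]\label{thm:cover}
Let $G$ be a finite simple graph with at least one edge, and $J(G)$ its cover ideal. The following are equivalent:
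\begin{enumerate}[label=(\roman*)]
\item $J(G)$ is not Golod;
\item $J(G)$ is generated by two coprime monomials of degree at least two;
\item up to isolated vertices, $G$ is a complete bipartite graph $K_{r,s}$ with $r,s\geq2$.
\end{enumerate}
\end{theoremx}

The remaining theorem from the introduction of \cite{BCD} is independent of these two; the case of binomial edge ideals is also due to Javadekar \cite{Javadekar}.

\begin{theoremx}[Briggs--Chau--De Stefani]\label{thm:linear}
Let $I\neq 0$ be a determinantal ideal of a generic, generic symmetric or generic Hankel matrix, a binomial edge ideal, or the ideal of $2\times2$ permanents of a generic matrix. Then $I$ is Golod if and only if it has a linear resolution.
\end{theoremx}

Here our gain is smaller. We settle binomial edge ideals and permanents by explicit maps onto $\Bbbk[a,b]/(a^2,b^2)$. For determinantal ideals we keep the idea of \cite{BCD}, and rely on the same classical facts.

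\section{First technique: Factoring Koszul cycles}

In this section $I\subseteq\n^2$ is a monomial ideal and $R=Q/I$. We write $K=K^R$ as the exterior algebra over $R$ on $e_1,\ldots,e_n$, with $\partial(e_i)=x_i$. It has an $R$-basis of products $e_F$, for $F\subseteq\{1,\ldots,n\}$. We record multidegrees as monomials: if $f$ is a monomial, then $fe_F$ has multidegree $f\prod_{j\in F}x_j$. The differential preserves multidegrees. Elements of $K$ are taken to be homogeneous both for the multidegree and for the homological degree $|\cdot|$, and we set $\overline a=(-1)^{|a|+1}a$.

The only outside result needed for Theorem~\ref{thm:lcm} is the following.

\begin{theorem}[{Golod \cite{Golod}; see \cite[Theorem 5.2.2]{Avramov}}]\label{thm:golod}
Let $\mathcal B$ be a homogeneous $\Bbbk$-basis of $H_{\geq1}(K)$. Suppose that $\mu\colon\bigsqcup_{p\geq1}\mathcal B^p\to \n K$ is a function such that $\mu(h)$ is a cycle representing $h$ for each $h\in\mathcal B$, and
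\begin{equation}\label{eq:massey}
\partial\mu(h_1,\ldots,h_p)=\sum_{j=1}^{p-1}\overline{\mu(h_1,\ldots,h_j)}\,\mu(h_{j+1},\ldots,h_p)\qquad\text{for } p\geq2.
\end{equation}
Then $R$ is Golod.
\end{theorem}

\begin{lemma}\label{lem:factor}
Let $z\in K$ be a cycle of multidegree $m$, and let $x_i\mid m$. Then $z$ is homologous to a sum of multiples of elements $(u/x_i)e_i$, where $u\in\mingens(I)$ divides $m$ and $\deg_{x_i}u=\deg_{x_i}m$.
\end{lemma}

\begin{proof}
Every term of $z$ contains $e_i$ or $x_i$. So $z=x_ia+e_ib$, where $a$ and $b$ have multidegree $m/x_i$ and do not involve $e_i$. Then
\[
z-\partial(e_ia)=e_iw,\qquad\text{where } w=b+\partial a
\]
does not involve $e_i$ either. Since $0=\partial(e_iw)=x_iw-e_i\partial w$, we get $x_iw=0$.

Let $fe_F$ occur in $w$, with $f\notin I$ a monomial. Then $x_if\in I$, so some $u\in\mingens(I)$ divides $x_if$, and hence $m$. As $u\nmid f$ and $i\notin F$, we have $\deg_{x_i}u=\deg_{x_i}(x_if)=\deg_{x_i}m$. Thus $e_i\cdot fe_F$ is a multiple of $(u/x_i)e_i$.
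\end{proof}

Consider two ideals of $K$. Let $C$ be generated by the elements $c_u=u'e_{\min(u)}$, for $u\in\mingens(I)$. Let $N$ be spanned by the elements whose multidegree does not divide $\lcm(I)$.

\begin{corollary}\label{cor:two}
\leavevmode
\begin{enumerate}
\item Every class in $H_{\geq1}(K)$ is represented by a cycle in $C$.
\item Every cycle in $N$ is the boundary of an element of $N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:factor} to a cycle of multidegree $m$. For (1) we have $m\neq1$, and we take $i=\min(m)$. Each $u$ in the lemma then has $\min(u)=i$, so $(u/x_i)e_i=c_u$. For (2) take $i$ with $\deg_{x_i}m>\deg_{x_i}\lcm(I)$. Now no $u$ qualifies, so the cycle is the boundary of an element of multidegree $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lcm}]
Deleting the variables that lie in $I$ preserves both $R$ and \eqref{star}, so we may assume $I\subseteq\n^2$. The product $c_uc_v=u'v'e_{\min(u)}e_{\min(v)}$ has multidegree $uv$. If $uv\nmid\lcm(I)$, it lies in $N$. Otherwise it is zero, since by \eqref{star} either $\min(u)=\min(v)$ or $u'v'\in I$. Therefore
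\[
C^2\subseteq N.
\]

Fix a homogeneous basis $\mathcal B$ of $H_{\geq1}(K)$, and use Corollary~\ref{cor:two}(1) to choose representatives $\mu(h)\in C$. For $p\geq2$ we define $\mu(h_1,\ldots,h_p)\in N$ by induction. Let $y$ be the right-hand side of \eqref{eq:massey}. If $p=2$, then $y\in C^2\subseteq N$. If $p\geq 3$, then every summand has a factor in $N$, so again $y\in N$. Moreover, $y$ is a cycle, as always in this construction. Indeed, write $\mu_{i,j}=\mu(h_i,\ldots,h_j)$. The identities $\partial(\overline ab)=-\overline{\partial a}\,b-a\,\partial b$ and $\overline{\overline ab}=-a\overline b$ give
\[
\partial y=\sum_{1\leq i<j<p}\mu_{1,i}\,\overline{\mu_{i+1,j}}\,\mu_{j+1,p}-\sum_{1\leq j<l<p}\mu_{1,j}\,\overline{\mu_{j+1,l}}\,\mu_{l+1,p}=0.
\]
By Corollary~\ref{cor:two}(2), we can choose $\mu_{1,p}\in N$ with boundary $y$. It lies in $\n K$: since $C\subseteq\n K$, its internal degree is at least $\sum_i(|h_i|+1)$, which exceeds its homological degree $\sum_i|h_i|+p-1$. Hence $R$ is Golod by Theorem~\ref{thm:golod}.

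For the last assertion, let $u,v$ be as in \eqref{star}, with $i=\min(u)$ and $j=\min(v)$. Then $u'v'=d^i(u)d^j(v)$ divides $\lcm(I)$. It is a nonzero scalar multiple of $\partial_{x_i}(u)\partial_{x_j}(v)$ if $\operatorname{char}\Bbbk=0$ or $I$ is squarefree, and in the latter case it is squarefree. So each of the three conditions gives $u'v'\in I$.
\end{proof}

\begin{remark}
As in \cite[Section 4]{BCD}, the version with derivatives is meant in characteristic zero. In characteristic $p$, the ideal $(x_1^p,x_2^p)$ is closed under partial derivatives but is not Golod.
\end{remark}

\section{Second technique: Ordering the variables}

The \emph{cover ideal} $J(G)$ is generated by the monomials $x_U=\prod_{x\in U}x$, where $U$ is a set of vertices meeting every edge of $G$. Such a set is called a \emph{vertex cover}. To apply Theorem~\ref{thm:lcm}, it is enough to verify \eqref{star} for one order of the variables.

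\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Isolated vertices occur in no minimal generator, so we ignore them. If $G$ is complete bipartite with parts $A$ and $B$, then $J(G)=(x_A,x_B)$. This gives (iii)$\implies$(ii). Also (ii)$\implies$(i), since the Koszul homology of such a complete intersection is an exterior algebra on two generators. If $A$ or $B$ is a single vertex, the quotient is a hypersurface or a polynomial ring, and is Golod. It remains to verify \eqref{star} when $G$ is not complete bipartite.

As $\lcm(J(G))$ is squarefree, \eqref{star} concerns only pairs of disjoint vertex covers. Each edge has one end in each member of such a pair, so the pair is a bipartition of $G$. If there is no such pair, we are done. Otherwise fix one, say $A,B$. Choose non-adjacent vertices $x_1\in A$ and $x_2\in B$, and a neighbor $x_3$ of $x_2$. Then $x_3\in A\setminus\{x_1\}$, so $x_1$ is adjacent to neither $x_2$ nor $x_3$. List these three variables first.

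Now let $U,V$ be any disjoint vertex covers, with $x_1\in U$, say. The first vertex of $V$ is $x_2$ or $x_3$, because $V$ meets the edge $\{x_2,x_3\}$. Thus $x_U'x_V'$ is the product of all vertices except two non-adjacent ones, and it lies in $J(G)$.
\end{proof}

\section{Third technique: Specialization}

Let $\varphi\colon Q\to Q'$ be a homomorphism of standard graded polynomial rings over $\Bbbk$. Given a homogeneous ideal $I\subseteq\n^2$, set $I'=\varphi(I)Q'$ and $R'=Q'/I'$. Since $K^R=R\otimes_\Bbbk\bigwedge Q_1$, the map $\varphi$ induces, functorially, an algebra map $H(K^R)\to H(K^{R'})$.

\begin{lemma}\label{lem:special}
The ring $R$ is not Golod if one of the following holds:
\begin{enumerate}
\item $Q'=\Bbbk[a,b]$ and $I'=(a^2,b^2)$;
\item $R'$ is Gorenstein of codimension $c\geq2$, and $\varphi$ has a graded ring section taking $I'$ into $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
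It suffices to show that $H(K^R)\to H(K^{R'})$ is onto and that $H_{\geq1}(K^{R'})^2\neq0$. In (1), $H(K^{R'})$ is the exterior algebra on the two-dimensional space $H_1(K^{R'})=I'/(a,b)I'$, and $H_1(K^R)=I/\n I$ maps onto this space. In (2), the section gives surjectivity, and the product $H_1(K^{R'})\times H_{c-1}(K^{R'})\to H_c(K^{R'})\cong\Bbbk$ is a perfect pairing by \cite{AG}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Ideals with a linear resolution are Golod \cite{BF}. We show that each ideal in the statement either has a linear resolution or satisfies Lemma~\ref{lem:special}.

\emph{Determinantal ideals.} Let $I=I_t(X)$; the case $t=1$ is trivial. The resolution is linear for maximal minors of generic or generic Hankel matrices \cite{EN}, and every Hankel determinantal ideal is of this form \cite[Lemma 2.3]{GP}. It is also linear for maximal and submaximal minors of generic symmetric matrices \cite{Joz}. In the other cases $X$ has an upper left corner $Y$ that is generic of size $(t+1)\times(t+1)$, or generic symmetric of size $(t+2)\times(t+2)$. Then $\Bbbk[Y]/I_t(Y)$ is Gorenstein, of codimension $4$ by \cite{GN} or $6$ by \cite{Goto}, respectively. Sending the variables outside $Y$ to zero puts us in case (2).

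\emph{Binomial edge ideals.} Here $I$ is generated by the $2\times 2$ minors of a generic matrix with two rows, taken on the pairs of columns that are edges of a graph. If the non-isolated vertices form a clique, then $I$ is an ideal of maximal minors, treated above. If not, the graph has an induced path on three vertices, or two edges in different components. Send the corresponding columns, in order, to
\[
\begin{pmatrix}a&b&0\\0&a&b\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}a&0&b&0\\0&a&0&b\end{pmatrix},
\]
and the other columns to zero. Then $I'=(a^2,b^2)$, and we are in case (1).

\emph{Permanental ideals.} In characteristic $2$ these are determinantal, and for a $2\times2$ matrix the ideal is principal. Otherwise, after transposing if necessary, send a $2\times 3$ submatrix to
\[
\begin{pmatrix}a&a&b\\b&-b&a\end{pmatrix}
\]
and the other entries to zero. The three permanents become $0$, $a^2+b^2$ and $a^2-b^2$, so once more $I'=(a^2,b^2)$.
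\end{proof}

\end{document}
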